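\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[lem]{Conjecture}

\begin{document}

\title{On weak approximation for moduli of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The following result of Kumar, Narasimhan and Ramanathan dates from 1994.

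\begin{thm}\cite{KNR}
Let $C$ be a smooth projective complex curve of genus at least $2$, and let $G$ be a simply connected simple
group. Then the moduli space of semistable $G$-bundles on $C$ is unirational.
\end{thm}

A conjecture of Colliot-Th\'el\`ene~\cite[Conjecture 3.5.8]{Se92} predicts that a smooth unirational variety over a
number field satisfies {\it weak weak approximation}, that is, weak approximation away from finitely many places.
In this paper we prove the conjecture for all these moduli spaces, with an explicit set of excluded places that does not
depend on $G$.

Throughout, ``simple'' means absolutely almost simple. Let $k$ be a number field, let $C$ be a smooth projective
geometrically connected $k$-curve of genus at least $2$, and let $G$ be a split simply connected simple $k$-group with
center $Z$. A $G$-bundle is {\it regularly stable} if it is stable and its automorphism group is $Z$. The stack of such
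bundles is a $Z$-gerbe over a smooth geometrically integral $k$-variety $M_G$, which is a dense open subset of the
moduli space of semistable bundles~\cite{Ra,Fa}. We call a place $v$ of $k$ {\it bad} if $v$ is finite and $C$ has bad
reduction at $v$, or if $v$ is real and $C(k_v)$ has at least two connected components.

\begin{thm}\label{th:main}
Let $S$ be a finite set of places of $k$, none of which is bad. Then the diagonal map
$$
M_G(k)\to\prod_{v\in S}M_G(k_v)
$$
has dense image. In particular, $M_G$ satisfies weak weak approximation.
\end{thm}

Since $M_G(k_v)$ is non-empty for almost all $v$, a theorem of Ekedahl and
Colliot-Th\'el\`ene~\cite[Theorem 3.5.7]{Se92} gives the following consequence.

\begin{cor}
The variety $M_G$ has the Hilbert property: the set $M_G(k)$ is not thin.
\end{cor}

A $k_v$-point of $M_G$ need not come from a $G$-bundle, but it does come from a bundle under an inner form of $G$.
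For this reason we need the following local statement for all inner forms. It holds for every prime $p$.

\begin{thm}\label{th:local}
Let $K$ be a finite extension of $\mathbb Q_p$, and let $H$ be an inner form of a split simply connected simple
$K$-group. Then every $H$-torsor on a smooth projective geometrically connected $K$-curve with good reduction is
generically trivial.
\end{thm}

For quasi-split groups, with $p>5$ in type $E_8$, the conclusion of Theorem~\ref{th:local} follows from the theorem of
Colliot-Th\'el\`ene, Parimala and Suresh on the kernel of the Rost invariant~\cite{CPS}, together with Kato's
computation of unramified cohomology~\cite{Ka}. Bruneaux and Scavia~\cite{BS} study the related problem of lifting local
triviality from the special fiber, for reductive torsors that are already defined on a smooth model of the curve.
To our knowledge, Theorem~\ref{th:main} has not appeared in the literature, apart from the cases in which it follows from a
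rationality result for $M_G$. No such result is used here.

Theorem~\ref{th:main} says nothing about the bad places, and we are not able to treat them in general. In
Section~\ref{sec:all} we do so for $G_2$ and for $\Spin_{2m+1}$, $m\ge 5$, over totally imaginary fields.

\section{Proof of the main theorem}

Let $K$ be a field containing $k$. For a $G^{ad}$-torsor $\xi$ over $K$ we denote by $G_\xi$ the corresponding inner form
of $G$. A trivialization of $\xi$ over $\bar K$ turns $G_\xi$-bundles into $G$-bundles. Inner automorphisms do not
change the isomorphism class of a bundle, so the resulting map from the stack of regularly stable $G_\xi$-bundles to $M_G$ does
not depend on the trivialization and is defined over $K$. We write it as $E\mapsto[E]$.

\begin{lem}\label{lem:twist}
Let $K=k_v$. Every point $m\in M_G(K)$ has the form $[E]$, where $E$ is a $G_\xi$-bundle on $C_K$ for some
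$G^{ad}$-torsor $\xi$ over $K$.
\end{lem}
\begin{proof}
Over a large finite Galois extension $K'/K$ the point $m$ is represented by a $G$-bundle $E$, and for every
$\sigma\in\mathrm{Gal}(K'/K)$ there is a $\sigma$-semilinear automorphism $\phi_\sigma$ of $E$ such that
$\phi_\sigma(eg)=\phi_\sigma(e)\sigma(g)$. Since $\Aut(E)=Z$, we have
$\phi_\sigma\phi_\tau(e)=\phi_{\sigma\tau}(e)z_{\sigma,\tau}$ for a $2$-cocycle $z$ with values in $Z$. The map
$H^1(K,G^{ad})\to H^2(K,Z)$ is surjective; see~\cite[Theorem 6.20]{PR}, and~\cite{Bo} for the real case.
After enlarging $K'$, we can therefore find $g_\sigma\in G(K')$ with
$g_\sigma\sigma(g_\tau)=g_{\sigma\tau}z_{\sigma,\tau}$. The maps $e\mapsto\phi_\sigma(e)g_\sigma^{-1}$ form a descent datum.
It makes $E$ a torsor under the twist of $G$ by the cocycle $\mathrm{Int}(g_\sigma)$.
\end{proof}

We now construct families of torsors by patching. Let $H$ be a group scheme over $C$ which is an inner form of $G$, and let
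$K$ be a field containing $k$. Let $x$ be a closed point of $C_K$ at which $H$ is isotropic, and put $K'=K(x)$.
A {\it chart} at $x$ consists of
\begin{enumerate}
\item an affine curve $W$ \'etale over $C_{K'}$, with a point $w_x\in W(K')$ over the canonical $K'$-point $x$;
\item an \'etale map $z:W\to\Aff^1_{K'}$;
\item opposite proper parabolic subgroups of $H_W$, with unipotent radicals $U^\pm$, and isomorphisms of $W$-schemes
$u^\pm:\Aff^n_W\to U^\pm$ taking the zero section to the unit section.
\end{enumerate}
Charts exist, because the scheme of pairs of opposite parabolic subgroups is smooth, and a unipotent radical over an affine
base is a vector bundle as a scheme~\cite[Exp. XXVI, 2.5, 3.5, 4.3]{SGA3}.

Let $R$ be a $K$-algebra of finite type and put $R'=K'\otimes_KR$. Suppose that $w\in W(R')$ induces a closed immersion
$\Spec(R')\to C_R$. Then the completion of $C_R$ along the image has coordinate ring $R'[[t]]$, where $t=z-z(w)$.
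For an integer $N\ge1$ and vectors $c^\pm_{ij}\in (R')^n$, set
$$
g(w,c)=\prod_{j=1}^N u^+\Bigl(\sum_{|i|\le N}c^+_{ij}t^i\Bigr)\,u^-\Bigl(\sum_{|i|\le N}c^-_{ij}t^i\Bigr)\in H\bigl(R'((t))\bigr).
$$
This element patches the trivial torsor on the completion with the trivial torsor on the complement of the
image~\cite{BL}. Doing this with charts at distinct points $x_1,\ldots,x_r$, we obtain an $H$-torsor $\cE$ on $C_K\times Y$. Here
$$
Y\subseteq\prod_{i=1}^r R_{K(x_i)/K}\bigl(W_i\times\Aff^{d_i}\bigr)
$$
is the open set of those $(w_i,c_i)$ for which the $w_i$ induce closed immersions with disjoint images.

The next lemma replaces arbitrary patching data by elementary ones. Panin and Stavrova use the decomposition~\eqref{eq:gille}
in the same way for torsors over Dedekind domains~\cite[proof of Theorem 1.2]{PS}.

\begin{lem}\label{lem:elem}
Let $E$ be an $H$-torsor on $C_K$ which is trivial outside a finite set $D$ of closed points. Let $x_1,\ldots,x_r$ be the points of
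$D$ at which $H$ is isotropic, and choose any charts at these points. Then for all large $N$ the torsor $E$ is the fiber of $\cE$ at a
$K$-point of $Y$ of the form $(w_{x_i},c_i)_i$.
\end{lem}
\begin{proof}
For $x\in D$, let $\hat\cO_x$ be the completed local ring and let $\hat F_x$ be its fraction field. A generically trivial
torsor under a reductive group over a discrete valuation ring is trivial~\cite{Guo}. Hence $E$ is obtained from trivial torsors
by patching along cosets in $H(\hat F_x)/H(\hat\cO_x)$. If $H$ is anisotropic at $x$, then
$H(\hat F_x)=H(\hat\cO_x)$ by the Bruhat--Tits--Rousseau theorem; see~\cite{Guo}. Otherwise
\begin{equation}\label{eq:gille}
H(\hat F_x)=\bigl\langle U^+(\hat F_x),U^-(\hat F_x)\bigr\rangle\cdot H(\hat\cO_x)
\end{equation}
by~\cite[Lemme 4.5]{Gi09}. So the coset at $x$ contains a product of elements $u^\pm(f)$, where each $f$ is a vector of Laurent
series in $t$. Since $H(\hat\cO_x)$ is open in $H(\hat F_x)$, we may truncate these series at any sufficiently high order without
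changing the coset.
\end{proof}

\begin{lem}\label{lem:point}
Let $X\to C$ be a smooth projective morphism with geometrically connected fibers. Let $K'$ be a finite extension of $k_v$, and
let $\Omega\subseteq X(K')$ be a non-empty open set. Then some point of $\Omega$ lies over a closed point of $X$ that has the same
residue field as its image in $C$.
\end{lem}
\begin{proof}
Put $n=\dim X$ and fix $a\in\Omega$. Let $V$ be the space of sections of a high power of a very ample line bundle on $X$.
There is $s\in V^n\otimes_k k_v$ whose components vanish at $a$ with independent differentials. By the implicit function theorem,
every $s'\in V^n$ close to $s$ has a zero in $\Omega$.

The pairs of distinct geometric points of $X$ in the same fiber over $C$ form a variety of dimension at most $2n-1$, and vanishing at
such a pair imposes $2n$ independent conditions on $V^n$. Together with Bertini's theorem, this shows that for $s'$ in a dense
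Zariski open subset of $V^n$ the zero scheme of $s'$ is finite \'etale over $k$ and maps injectively to $C$ on geometric points.
That map is then a closed immersion. We take such an $s'$ close to $s$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $\xi$ be a $G^{ad}$-torsor over $k$, let $E_0$ be a $G_\xi$-bundle on $C$, and let $S$ be any finite set of places.
For $v\in S$, let $E_v$ be a regularly stable $G_\xi$-bundle on $C_{k_v}$ that is isomorphic to $E_0$ over $k_v(C)$.
Then $([E_v])_{v\in S}$ lies in the closure of $M_G(k)$.
\end{lem}
\begin{proof}
Put $H=\Aut(E_0)$. Twisting by $E_0$ identifies $G_\xi$-bundles with $H$-torsors, and the $E_v$ become generically trivial.
In each of the families constructed above, the regularly stable fibers form an open set on which $y\mapsto[\cE_y]$ is a morphism.

We first move the patching data to points defined over number fields. Fix $v\in S$. By Lemma~\ref{lem:elem}, applied over $k_v$,
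the torsor $E_v$ is the fiber of a family $\cE$ at a point $(w_{x_i},c_i)_i$. Put $K_i=k_v(x_i)$, and let $X_i\to C$ be the scheme of
parabolic subgroups of $H$ of one of the types occurring in the $i$-th chart. It has a $K_i$-point over $x_i$, and the map
$W_i(K_i)\to C(K_i)$ is a local homeomorphism. By Lemma~\ref{lem:point} there is $w_i\in W_i(K_i)$, as close to $w_{x_i}$ as we like,
which lies over a closed point of the $k$-curve $C$ at which $H$ is isotropic. We may replace $E_v$ by the fiber of $\cE$ at
$(w_i,c_i)_i$, since this changes $[E_v]$ arbitrarily little.

After doing this for all $v\in S$, we have a finite set $D$ of closed points of $C$ such that $H$ is isotropic at every point of $D$,
and every $E_v$ is trivial outside $D_{k_v}$. Choose charts over $k$ at the points $x\in D$. They induce charts at all points of
$D_{k_v}$. Restrict the resulting family over $k$ to the locus where $w=w_x$ for all $x\in D$. This locus is an affine space $\Aff^d_k$.
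By Lemma~\ref{lem:elem}, for large $N$ each $E_v$ is the fiber at a point of $\Aff^d(k_v)$. Weak approximation in $\Aff^d_k$
finishes the proof.
\end{proof}

We turn to Theorem~\ref{th:local}. Until the end of its proof, $K$ and $H$ are as in its statement, $O$ is the ring of integers of $K$,
$\pi$ is a uniformizer, and $\kappa$ is the residue field. We denote by $\cC$ a smooth projective model of the curve over $O$, by $F$
its function field, and by $\eta$ the generic point of $\cC_\kappa$. Let $F^h\subset L$ be the fraction fields of the henselization and
of the strict henselization $O_L$ of $\cO_{\cC,\eta}$.

\begin{lem}\label{lem:L}
We have $H^1(L,H)=1$.
\end{lem}
\begin{proof}
The maximal unramified extension $K^{nr}$ has cohomological dimension $1$, so it splits $H$. The field $L$ is algebraic over the
function field of $\cC_{K^{nr}}$, so it has cohomological dimension at most $2$. Unless $H$ is of type $E_8$, the claim is a known case of
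Serre's Conjecture~II, namely that of split groups~\cite{BP,Gi01,Ch}.

Let $H$ be of type $E_8$, and let $E$ be an $H$-torsor over $L$. The absolute Galois group of the maximal tamely ramified extension $L^t$
of $L$ is a pro-$p$-group. We claim that $E$ is trivial over $L^t$. If $p>5$, then $p$ is not a torsion prime of $E_8$, so $E$ is split by
an extension of $L^t$ of degree prime to $p$~\cite[\S 2]{Se95}, that is, by $L^t$ itself. If $p\le5$, we apply repeatedly the following theorem
of Gille: over a field of characteristic $0$ and cohomological dimension at most $2$, a torsor under the split group $E_8$ which is split
by a cyclic extension of degree $2$, $3$ or $5$ is trivial~\cite{Gi01}.

Finally, a semisimple group over a strictly henselian discretely valued field is quasi-split as soon as it becomes so over a tamely
ramified extension~\cite{Gi18}. Hence the twist of $H_L$ by $E$ is split. Since $H=\Aut(H)$, the torsor $E$ is trivial.
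\end{proof}

\begin{lem}\label{lem:extend}
Every $H$-torsor $E$ on $\cC_K$ extends to an $\cH$-torsor on $\cC$, for some parahoric model $\cH$ of $H$ over $O$.
\end{lem}
\begin{proof}
To extend $E$ over $\eta$ we use the fixed point argument of Bruhat and Tits~\cite{BT3}. Since $\kappa$ is finite, $H$ has a maximal
$K$-torus, split over $K^{nr}$, whose apartment over $K^{nr}$ contains an alcove $\mathfrak c$ stable under
$\mathrm{Gal}(K^{nr}/K)$~\cite[1.10]{Ti}. The fields $K^{nr}$ and $L$ have the same value group. So this is also an apartment of the
building $\mathcal B$ of $H(L)$, with the same facets. The group $\Gamma=\mathrm{Gal}(L/F^h)$ acts on it through its quotient
$\mathrm{Gal}(K^{nr}/K)$. As $H$ is simply connected, every $H(L)$-orbit in $\mathcal B$ meets the closure $\bar{\mathfrak c}$ in
exactly one point.

By Lemma~\ref{lem:L}, the torsor $E_{F^h}$ is given by a cocycle $a_\gamma\in H(L)$. The action $b\mapsto a_\gamma\gamma(b)$ of
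$\Gamma$ on $\mathcal B$ has finite orbits, and hence a fixed point $b$. Passing to a cohomologous cocycle, we may assume that
$b\in\bar{\mathfrak c}$. Then $\gamma(b)\in\bar{\mathfrak c}$ lies in the $H(L)$-orbit of $b$. Therefore $\gamma(b)=b$ and
$a_\gamma b=b$ for all $\gamma$.

Let $\cH$ be the parahoric $O$-model of $H$ attached to $b$. It is smooth and affine, with connected fibers.
Its construction is compatible with the extension $L/K^{nr}$ of ramification index $1$, and $\cH(O_L)$ is the full stabilizer
of $b$ because $H$ is simply connected~\cite[4.6.32]{BT2}. Thus $E_{F^h}$ extends to an $\cH$-torsor over the henselization of
$\cO_{\cC,\eta}$. By patching and spreading out, $E$ extends to an $\cH$-torsor on the complement of finitely many closed points of $\cC$.

We now use a theorem of Ansch\"utz~\cite{An}, which generalizes~\cite[Proposition 1.4.3]{KP}: if $\breve O$ is the completed strict
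henselization of $O$, then every torsor under a parahoric $\breve O$-group scheme on the punctured spectrum of $\breve O[[z]]$ extends to
$\Spec(\breve O[[z]])$. The local ring of $\cC$ at a closed point has a faithfully flat extension of this form, namely its completed
strict henselization. Direct image along an open immersion commutes with flat base change. Hence the direct image to $\cC$ of the
coordinate algebra of our torsor defines an $\cH$-torsor on $\cC$.
\end{proof}

\begin{lem}\label{lem:special}
Let $B$ be a smooth connected affine $\kappa$-group. Then every $B$-torsor on $\cC_\kappa$ is generically trivial.
\end{lem}
\begin{proof}
The unipotent radical of $B$ is split, so we may assume that $B$ is reductive. Take a flasque resolution
$1\to T\to\tilde B\to B\to1$~\cite{CT08}. Here $T$ is a central flasque torus, and $\tilde B$ is an extension of a quasi-trivial torus by a
simply connected semisimple group. Since $T$ is split by a cyclic extension, it is a direct factor of a quasi-trivial torus, by the theorem of Endo and
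Miyata~\cite[Proposition 2]{CTS}. Smooth projective curves over finite fields have trivial Brauer group, so
$H^2(\cC_\kappa,T)=0$ and the torsor lifts to $\tilde B$. Finally, $H^1(\kappa(\eta),\tilde B)=1$ by Hilbert's Theorem~90 and by
Harder's vanishing theorem for simply connected groups over global function fields~\cite{Ha}.
\end{proof}

For a closed point $x\in\cC_\kappa$, let $R_x=O_x[[z_x]]$ be the completed local ring of $\cC$ at $x$, where $O_x$ is an unramified
extension of $O$. Let $R_{x,\eta}$ be the completion of $(R_x)_{(\pi)}$. We denote the fraction fields of these rings by
$F_x\subset F_{x,\eta}$. The field $F_x$ is dense in $F_{x,\eta}$.

\begin{lem}\label{lem:dense}
The group $H(F_x)$ is dense in $H(F_{x,\eta})$.
\end{lem}
\begin{proof}
A simply connected simple group over a $p$-adic field which is not of type $A$ is a rational variety, by Chernousov and
Platonov~\cite{CP}; see also~\cite[\S 4]{CGP}. The claim follows in that case.

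Otherwise $H$ becomes $\SL_n(D)$ over $O_x[1/\pi]$, for a central division algebra $D$. Then $\Delta=D\otimes F_{x,\eta}$ is a division
algebra with an unramified cyclic maximal subfield. Its residue algebra is the residue field of that subfield, and conjugation by a
uniformizer of $\Delta$ generates the Galois group. By Hilbert's Theorem~90, an element of reduced norm $1$ is congruent to a commutator
modulo the maximal ideal. By Platonov's congruence theorem, an element of reduced norm $1$ that is congruent to $1$ is a product of
commutators; this holds for every division algebra split by a tame extension of its henselian center~\cite[Appendix B]{HW}.
So $SK_1(\Delta)=1$, and $H(F_{x,\eta})$ is generated by commutators of elements of $\GL_n(\Delta)$. These elements can be approximated by
elements of $\GL_n(D\otimes F_x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $E$ be an $H$-torsor on $\cC_K$, and extend it to an $\cH$-torsor on $\cC$ by Lemma~\ref{lem:extend}. We use the patching method of
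Harbater, Hartmann and Krashen~\cite{HHK09}, adapted to a group that is only unirational.

By Lemma~\ref{lem:special}, the torsor is trivial over $U=\cC_\kappa\setminus\Sigma$, for a non-empty finite set $\Sigma$ of closed points.
Let $R_U$ be the ring of functions on the formal completion of $\cC$ along $U$, and let $F_U$ be its fraction field. By Hensel's lemma, there is a
point $e_U\in E(F_U)$. By Lang's theorem and Hensel's lemma, there are points $e_x\in E(F_x)$ for $x\in\Sigma$. Write
$e_x=e_Ug_x$ with $g_x\in H(F_{x,\eta})$. One has
$$
F=F_U\cap\prod_{x\in\Sigma}F_x\quad\text{inside}\quad\prod_{x\in\Sigma}F_{x,\eta}
$$
by~\cite[\S 3]{HHK15}. Since $E_F$ is affine, it is therefore enough to write $g_x=h_Uh_x$ for all $x$, with $h_U\in H(F_U)$ and
$h_x\in H(F_x)$.

The group $H$ is unirational over $K$. So for $d=\dim H$ there is a rational map $\Phi:\Aff^d_K\dashrightarrow H$ which is \'etale at $0$
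and satisfies $\Phi(0)=1$. Near the origin,
$$
\Phi(a)\Phi(b)=\Phi(f(a,b)),
$$
where $f$ is a convergent power series over $K$ with linear part $a+b$. After rescaling the variables by a power of $\pi$, we may assume that
this identity holds on the closed unit polydisc, and that $f(a,b)-a-b$ is a restricted power series with coefficients in $\pi O$.
The set $\Phi(R_{x,\eta}^d)$ is a neighborhood of $1$. Changing the $e_x$ with the help of Lemma~\ref{lem:dense}, we may assume that
$g_x=\Phi(c_x)$ with $c_x\in R_{x,\eta}^d$.

Choose $N$ with $H^1(\cC_\kappa,\cO(N\Sigma))=0$, and consider the $\pi$-adically complete $O$-modules
$$
A=\prod_{x\in\Sigma}R_{x,\eta},\qquad A_1=R_U,\qquad A_2=\prod_{x\in\Sigma}z_x^{-N}R_x.
$$
By the choice of $N$, the map $A_1\oplus A_2\to A$ is surjective modulo $\pi$, and hence surjective. Put $c=(c_x)\in A^d$.
Suppose that $a\in A_1^d$ and $b\in A_2^d$ satisfy $f(a,b)\equiv c$ modulo $\pi^n$, where $n\ge0$. Write $c-f(a,b)=\pi^n(a'+b')$ with
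$a'\in A_1^d$ and $b'\in A_2^d$. Then
$$
f(a+\pi^na',\,b+\pi^nb')\equiv c\pmod{\pi^{n+1}}.
$$
In the limit we obtain $a\in A_1^d$ and $b=(b_x)\in A_2^d$ with $f(a,b)=c$. The elements $h_U=\Phi(a)$ and $h_x=\Phi(b_x)$ are as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m_v\in M_G(k_v)$ for $v\in S$. By Lemma~\ref{lem:twist}, we have $m_v=[E_v]$ for a $G_{\xi_v}$-bundle $E_v$ on $C_{k_v}$.
We claim that $E_v$ can be chosen generically trivial. If $v$ is finite, it is so by Theorem~\ref{th:local}.

Let $v$ be archimedean. By Scheiderer's theorem~\cite{Sch}, a torsor under a connected linear group over $k_v(C)$ is trivial if it is
trivial over every real closure of that field. This settles the cases where $v$ is complex or $C(k_v)$ is empty, since then $k_v(C)$ has no
orderings. In the remaining case $C(k_v)$ is connected. The class of the fiber of $E_v$ at a real point is locally constant, and hence
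constant. Twisting by this fiber changes $\xi_v$ but not $[E_v]$, so we may assume that all real fibers are trivial. Every real closure of
$k_v(C)$ contains the henselization of the local ring at some real point, and $E_v$ is trivial over that ring. The claim follows.

The map $H^1(k,G^{ad})\to\prod_{v\in S}H^1(k_v,G^{ad})$ is surjective by a theorem of Borel and Harder~\cite{BH}. Choose $\xi$ inducing
all the $\xi_v$, and apply Lemma~\ref{lem:approx} with $E_0$ the trivial $G_\xi$-bundle.
\end{proof}

\section{Weak approximation at all places}\label{sec:all}

The behavior at the remaining places is the subject of a finer conjecture of Colliot-Th\'el\`ene.

\begin{conj}\cite{CT03}\label{conj:BM}
Let $X$ be a smooth projective rationally connected variety over a number field $k$. Then $X(k)$ is dense in the Brauer--Manin set of $X$.
\end{conj}

For smooth compactifications of connected linear groups this is a theorem of Sansuc~\cite{Sa}, and Borovoi~\cite{Bo96} extended it to
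homogeneous spaces with connected stabilizers.

For $M_G$ the new difficulty at a bad place is that a bundle can have non-zero Rost invariant, in which case it is not generically trivial.
To use Lemma~\ref{lem:approx} one then needs a global bundle $E_0$ with prescribed generic fibers over finitely many fields $k_v(C)$.
We can construct it in two cases.

\begin{thm}\label{th:all}
Let $k$ be totally imaginary, and let $G$ be the split group $G_2$ or $\Spin_{2m+1}$, where $m\ge5$. Then $M_G(k)$ is dense in
$\prod_{v\in S}M_G(k_v)$ for every finite set $S$ of places. In particular, Conjecture~\ref{conj:BM} holds for all smooth projective
compactifications of $M_G$.
\end{thm}

We write $I^n$ for the powers of the fundamental ideal in the Witt ring, and $e_3:I^3\to H^3(-,\ZZ/2)$ for the Arason invariant. Over a field
containing $k$, the $G_2$-torsors correspond to $3$-fold Pfister forms, and $e_3$ identifies them with the symbols in
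$H^3(-,\ZZ/2)$~\cite[\S 8]{Se95}. For $K\supseteq k$, let $H^3_{nr}(C_K)\subseteq H^3(K(C),\ZZ/2)$ be the group of classes with zero residue at
all closed points of $C_K$.

\begin{lem}\label{lem:G2}
Let $k$ be totally imaginary, and let $\alpha_v\in H^3_{nr}(C_{k_v})$ be given for $v$ in a finite set $S$. Then there is a $G_2$-bundle on $C$
whose invariant over $k_v(C)$ is $\alpha_v$ for all $v\in S$.
\end{lem}
\begin{proof}
Kato~\cite{Ka} proved that $H^3_{nr}(C)\to\bigoplus_vH^3_{nr}(C_{k_v})$ is an isomorphism. Choose $\alpha\in H^3_{nr}(C)$ inducing the
$\alpha_v$. Suresh~\cite{Su} proved that every element of $H^3(k(C),\ZZ/2)$ is a symbol when $k$ is totally imaginary. So $\alpha$ is the
invariant of a $G_2$-torsor over $k(C)$. At a closed point $x\in C$ the residue of $\alpha$ is zero, and $H^3(k(x),\ZZ/2)=0$. Hence $\alpha$
vanishes over the completion of $k(C)$ at $x$. The torsor is therefore trivial over all these completions, and it extends to $C$ by patching.
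\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
By Lemma~\ref{lem:twist} and~\cite{BH}, any given points of $M_G(k_v)$, $v\in S$, come from $G_\xi$-bundles $E_v$ on $C_{k_v}$, for a single
$G^{ad}$-torsor $\xi$ over $k$. By Lemma~\ref{lem:approx}, it suffices to find a $G_\xi$-bundle $E_0$ on $C$ that is isomorphic to $E_v$ over
$k_v(C)$ for all $v\in S$.

If $G=G_2$, the center is trivial and we may take $\xi$ trivial. The invariants of the $E_v$ are unramified, so Lemma~\ref{lem:G2} provides $E_0$.

Let $G=\Spin_{2m+1}$. Then $G_\xi=\Spin(q)$ for a quadratic form $q$ of dimension $2m+1$ over $k$. Every $5$-dimensional form over $k$ is
isotropic and $m\ge5$. Hence $q=q'\perp h$, where $h$ is the hyperbolic form of dimension $8$, that is, the norm form of the split octonions.
This gives a homomorphism
$$
G_2\to\Spin(h)\to\Spin(q).
$$
The generic fiber of $E_v$ defines a twisted form $q_v$ of $q$ over $k_v(C)$, and $q_v-q\in I^3$~\cite[\S 31]{KMRT}. Since $E_v$ is defined on the
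whole curve, $\alpha_v=e_3(q_v-q)$ is unramified. Let $E_0$ be induced by the $G_2$-bundle that Lemma~\ref{lem:G2} attaches to the $\alpha_v$.
Its quadratic form over $k(C)$ is $q_0=q'\perp\varphi$, where $\varphi$ is a $3$-fold Pfister form with $e_3(\varphi)=\alpha_v$ over $k_v(C)$.

The field $k_v(C)$ has cohomological dimension at most $3$. So over this field $I^4=0$ and $e_3$ is injective~\cite{OVV}. It follows that
$q_v\cong q_0$, which means that $E_v$ and $E_0$ have the same image in $H^1(k_v(C),\SO(q))$. The fiber of
$$
H^1(k_v(C),\Spin(q))\to H^1(k_v(C),\SO(q))
$$
through $E_0$ is the quotient of $k_v(C)^*$ by the group of spinor norms of $q_0$. Since $I^4=0$, the subform $\varphi$ of $q_0$ represents
every element of $k_v(C)^*$, so this quotient is trivial. Therefore $E_v\cong E_0$ over $k_v(C)$.
\end{proof}

\end{document}
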